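\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\let\ve=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Isotropic-nematic interfaces for $L_2>0$]{Surface tension and anchoring for the isotropic-nematic problem with positive anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isotropic-nematic interface in the three-dimensional Landau-de Gennes model with $L_2>0$, the case not covered by the recent work of Lin, Wang and Zhang. We obtain the leading order of the minimal energy for every $L_2>0$, and prove that the optimal one-dimensional profile is unique up to symmetry, biaxial and tangentially anchored. For $L_2/L_1<(\sqrt{13}-2)/3$ this profile is also optimal in three dimensions, and we find the next order of the energy, which includes a curvature term. For large $L_2/L_1$ the one-dimensional picture is false: the surface tension stays bounded, whereas de Gennes' formula grows like $\sqrt{L_2}$.
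\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background of the problem}

In the gradient theory of phase transitions, a potential with several wells competes with a small gradient term, and the energy concentrates on a minimal interface. See Modica \cite{Mo} for scalar order parameters and Lin-Pan-Wang \cite{LPW} for wells that are manifolds. For a general gradient term and two point wells, Barroso-Fonseca \cite{BF} expressed the surface tension by a cell problem.

For liquid crystals the order parameter lies in the space $\cQ$ of symmetric trace-free $3\times3$ matrices. The elastic energy is $\frac{L_1}2|\nabla Q|^2+\frac{L_2}2|\dv Q|^2$ and the bulk energy is $\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4$. The two phases coexist when $b^2=27ac$. After rescaling, with $L=L_2/L_1$, the Landau-de Gennes energy becomes
\begin{gather*}
\cF_\ve(Q)=\int_\Omega e_\ve(Q),\qquad e_\ve(Q)=F_e(\nabla Q)+\ve^{-2}F(Q),\\
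F_e(\nabla Q)=\tfrac12|\nabla Q|^2+\tfrac L2|\dv Q|^2,\qquad F(Q)=\tfrac12|Q|^2-9\det Q+\tfrac34|Q|^4 .
\end{gather*}
The wells are $\{0\}$ and $\cN=\{n\otimes n-\frac13I:|n|=1\}$.

Using one-dimensional uniaxial profiles, de Gennes \cite{dG} predicted normal anchoring with tension $\frac19\sqrt{1+2L/3}$ for $L<0$, and tangential anchoring with tension $\frac19\sqrt{1+L/6}$ for $L>0$. Lin-Wang-Zhang \cite{LWZ} proved the first prediction for $-\frac32<L<0$ and computed the next order of the energy. The corresponding dynamics is treated in \cite{DRW}, and related vector models in \cite{GNSV,LW}.

Less is known for $L>0$, where the div-curl decomposition of \cite{LWZ} has the wrong sign. Numerical and formal studies \cite{PSW,KBAM} indicate a biaxial tangential profile. The profile with normal anchoring is unstable \cite{PWZZ}. A minimizer among \emph{diagonal} tangential profiles was constructed by Wu (see \cite{WW}). Wang-Wu \cite{WW} proved that it is monotone, and that it is unstable for $L<0$, but left its stability for $L>0$ open.

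\subsection{Presentation of the main results}

Let $\Omega\subset\R^3$ be a smooth bounded domain whose boundary $\Sigma$ is divided into $\Sigma^\pm$ by a smooth closed curve $\Sigma^0$. We assume that $\Omega^+\subset\Omega$ minimizes
\[
\mathcal P(E)=\mathrm{Per}(E;\Omega)+\int_\Sigma|\chi_E-\chi_{\Sigma^+}|
\]
and that $\chi_+:=\chi_{\Omega^+}$ has trace $\chi_{\Sigma^+}$. Thus $\Gamma=\partial^*\Omega^+\cap\Omega$ is an area-minimizing surface spanning $\Sigma^0$. Let $F_\ve^*$ be the minimum of $\cF_\ve$ among $H^1$ maps with boundary value $B_\ve$. For the leading order we assume:
\begin{itemize}
\item[(A)] $\int_\Sigma\big(\ve^2|\nabla_\Sigma B_\ve|^2+F(B_\ve)\big)\to0$, and $|B_\ve|\to\sqrt{2/3}\,\chi_{\Sigma^+}$ in measure.
\end{itemize}

Call $Q\in H^1_{loc}(\R^3;\cQ)$ a \emph{cell map} if it is $T$-periodic in $x_1,x_2$ for some $T>0$, vanishes for $x_3\ll0$, and equals a constant in $\cN$ for $x_3\gg0$. Define
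\begin{align}
\sigma(L)&=\inf_{\text{cell maps}}\ \frac1{T^2}\int_{(0,T)^2\times\R}e_1(Q),\label{cell}\\
\sigma_1(L)&=\inf\int_\R\Big(\frac12|Q'|^2+\frac L2|Q'\mathbf e_3|^2+F(Q)\Big)dz.\label{oneD}
\end{align}
The second infimum is over all $Q\in H^1_{loc}(\R;\cQ)$ with $Q(-\infty)=0$ and $\dist(Q(z),\cN)\to0$ as $z\to+\infty$.

\begin{theorem}\label{T1}
For every $L>0$, under assumption {\rm(A)},
\[
\lim_{\ve\to0}\ve F_\ve^*=\sigma(L)\,\cH^2(\Gamma),\qquad \tfrac19\le\sigma(L)\le\sigma_1(L).
\]
Moreover:
\begin{itemize}
\item[(i)] $\sigma(L)=\sigma_1(L)$ for $0<L\le L_*:=\frac{\sqrt{13}-2}3=0.535\ldots$;
\item[(ii)] $\sup_{L>0}\sigma(L)<\infty$.
\end{itemize}
\end{theorem}

The one-dimensional problem can be solved for all $L>0$. Put
\[
D(u,p)=\diag\big(\tfrac u2+p,\ \tfrac u2-p,\ -u\big).
\]

\begin{theorem}\label{T2}
For every $L>0$, problem \eqref{oneD} has a minimizer, unique up to translations and rotations about $\mathbf e_3$. It is $D(u_*,p_*)$, where $u_*$ and $p_*$ increase strictly from $0$ to $\frac13$ and $\frac12$ respectively. In particular its director at $+\infty$ is tangential. It is biaxial except at isolated points, and for an absolute constant $c_0>0$,
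\[
c_0\sqrt L\le\sigma_1(L)<\tfrac19\sqrt{1+L/6}.
\]
\end{theorem}

Thus de Gennes' value is too large for every $L>0$, and by an unbounded factor as $L\to\infty$. For large $L$ no one-dimensional profile is optimal.

Let $e_*(z)$ be the energy density of the optimal profile. We fix its translation by $\int ze_*\,dz=0$ and set $\alpha=2p_*$, $\beta=p_*-\frac32u_*$. For the next order we assume, as in \cite{LWZ}, that $\Gamma$ is nondegenerate and the data are well prepared:
\begin{itemize}
\item[(B1)] $\Omega^+$ is the only minimizer of $\mathcal P$. The surface $\overline\Gamma$ is smooth with boundary $\Sigma^0$, meets $\Sigma$ transversally, and is strictly stable.
\end{itemize}
Extend $\Gamma$ slightly beyond $\overline\Omega$. Let $d\in C^\infty(\overline\Omega)$ be the signed distance near $\Gamma$, positive on the side of $\Omega^+$ and nonzero off $\overline\Gamma$. Put $\Omega^-=\Omega\cap\{d<0\}$, $\nu=\nabla d$ and $E_\nu=\nu\otimes\nu-\frac13|\nu|^2I$.
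\begin{itemize}
\item[(B2)] $B_\ve=\alpha(d/\ve)G+\beta(d/\ve)E_\nu$, where $G\in C^\infty(\Sigma;\cQ)$ is $\cN$-valued near $\overline{\Sigma^+}$, and the following set is nonempty:
\[
\mathcal A=\{N\in H^1(\Omega^+;\cN):\ N=G\text{ on }\Sigma^+,\ N\nu=-\tfrac13\nu\text{ on }\Gamma\}.
\]
Also $G\nu=-\frac13\nu$ on $\Sigma^0$.
\end{itemize}
For $N=n\otimes n-\frac13I$, the condition $N\nu=-\frac13\nu$ means $n\cdot\nu=0$.

\begin{theorem}\label{T3}
Let $0<L<L_*$ and assume {\rm(B1)}, {\rm(B2)}. Then
\[
F_\ve^*=\frac{\sigma_1(L)}\ve\cH^2(\Gamma)+\min_{\mathcal A}\mathcal D+o(1),
\]
where
\[
\mathcal D(N)=\int_{\Omega^+}F_e(\nabla N)+\gamma\int_\Gamma N:\nabla\nu,\qquad \gamma=2L\int_\R p_*u_*'\,dz>0 .
\]
Along subsequences, minimizers of $\cF_\ve$ converge in $L^2$ to $N\chi_+$, where $N$ minimizes $\mathcal D$ in $\mathcal A$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} and \cite{LWZ} together give the leading order for all $L>-\frac32$, $L\ne0$. The surface term in $\mathcal D$ has no counterpart for normal anchoring. We do not claim that $L_*$ is the exact threshold for $\sigma=\sigma_1$, and we do not determine the next order for $L\ge L_*$.
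\end{remark}

The proofs have two new ingredients. The first is a symmetrization that replaces any tensor by a diagonal tangential one without increasing either the bulk or the one-dimensional elastic energy (Lemma \ref{sym}). It uses only part of the elastic energy, and for $L\le L_*$ the rest controls the three-dimensional cross terms. The second is a divergence-free pattern of twisted layers which coarsens away from the interface. Its period doubling follows the branching idea of Kohn-M\"uller \cite{KM}.

Section 2 contains the algebraic lemmas and the proof of Theorem \ref{T2}. Theorems \ref{T1} and \ref{T3} are proved in Sections 3 and 4, and a gluing lemma in the Appendix.

\section{Preliminary}
\subsection{The bulk energy and a symmetrization}

We have
\begin{equation}\label{bulk}
F(Q)=\tfrac12\big|Q-3Q^2+|Q|^2I\big|^2\ge\tfrac34|Q|^2\big(|Q|-\sqrt{2/3}\big)^2 .
\end{equation}
The Hessian of $F$ is the identity at $0$ and has eigenvalues $1,9,9$ normal to $\cN$. Hence $F$ is comparable to $\delta^2+\delta^4$, where $\delta=\dist(Q,\{0\}\cup\cN)$.

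Write
\[
Q=\begin{pmatrix}P-\frac q2I_2&v\\ v^T&q\end{pmatrix},\qquad P=\begin{pmatrix}P_1&P_2\\P_2&-P_1\end{pmatrix},\quad v\in\R^2,
\]
and define the following Lipschitz functions of $Q$:
\begin{gather*}
R=\sqrt{9q^2+8|v|^2},\qquad u=\frac{R-q}4\ge0,\qquad w=\frac{R+3q}4\ge0,\\
V=\Big(P_1,P_2,\frac v{\sqrt2},\frac w2\Big)\in\R^5,\qquad p=|V|,\qquad U=(u,p).
\end{gather*}
Let $Z=V/p$. Where $p=0$, we take $Z$ and its derivatives to be zero. Note that $q=w-u$. On $\cN$ one finds $U=U_+:=(\frac13,\frac12)$ and $w=n_3^2$. Finally set
\begin{align*}
W(U)&=F(D(U))=\tfrac34u^2+p^2+\tfrac94u^3-9up^2+\tfrac34\big(\tfrac32u^2+2p^2\big)^2,\\
g(U')&=\big(\tfrac32+L\big)u'^2+2p'^2 .
\end{align*}
The zeros of $W$ in $[0,\infty)^2$ are $0$ and $U_+$, and both are nondegenerate.

\begin{lemma}\label{sym}
We have $W(U)\le F(Q)$. Along any $H^1$ path, almost everywhere,
\begin{equation}\label{contr}
|Q'|^2+L\big(q'^2+\tfrac23|v'|^2\big)\ge g(U')+\tfrac L3w'^2+2p^2|Z'|^2 .
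\end{equation}
\end{lemma}
\begin{proof}
Since $u,w$ are linear in $R,q$, and $R$ is a Euclidean norm of $(q,v)$,
\[
u'^2+\tfrac13w'^2=\tfrac1{12}R'^2+\tfrac14q'^2\le q'^2+\tfrac23|v'|^2 .
\]
Consequently
\[
|Q'|^2=\tfrac32q'^2+2|v'|^2+2P_1'^2+2P_2'^2\ge\tfrac32u'^2+2|V'|^2 .
\]
As $|V'|^2=p'^2+p^2|Z'|^2$, this gives \eqref{contr}.

Without the primes both inequalities are equalities, so $|D(U)|=|Q|$. Now $\det(Q+uI)=u^3-\frac12|Q|^2u+\det Q$, and $-u$ is an eigenvalue of $D(U)$. Thus
\[
\det Q-\det D(U)=\det(Q+uI)=\det\begin{pmatrix}P+(u-\frac q2)I_2&v\\v^T&w\end{pmatrix}.
\]
The definitions give $|v|^2=w(3u-w)$. If $w=0$, the last determinant vanishes. If $w>0$, the Schur complement of $w$ is a symmetric $2\times2$ matrix with trace $2u-q-(3u-w)=0$, so the determinant is nonpositive. Hence $F(D(U))\le F(Q)$.
\end{proof}

\subsection{A decomposition of the elastic energy}
Let $M_{ij}(f,h)=\partial_if\,\partial_jh-\partial_jf\,\partial_ih$, and put
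\begin{gather*}
M_v=M_{31}(q,v_1)+M_{32}(q,v_2),\qquad M_P=M_{12}(P_1,P_2),\\
\cG^2=|\partial_1Q|^2+|\partial_2Q|^2+|\partial_3v|^2+|\partial_3w|^2+p^2|\partial_3Z|^2 .
\end{gather*}

\begin{lemma}\label{dec}
For $0<L\le L_*$ there are constants $\kappa$ and $c\ge0$, with $c>0$ if $L<L_*$, such that
\[
F_e(\nabla Q)\ge\tfrac12g(\partial_3U)+c\,\cG^2+LM_v-\kappa M_P .
\]
\end{lemma}
\begin{proof}
Let a prime denote $\partial_3$, and let $\nabla_h=(\partial_1,\partial_2)$, $\mathbf a=\frac12\nabla_hq$, $\mathbf b=\dv_hP$. Then
\begin{gather*}
\dv Q=(v'+\mathbf b-\mathbf a,\ q'+\dv_hv),\qquad q'\dv_hv=2v'\cdot\mathbf a+M_v,\\
|\mathbf b|^2=|\nabla_hP_1|^2+|\nabla_hP_2|^2+2M_P .
\end{gather*}
Substituting,
\[
F_e=\tfrac12|Q'|^2+\tfrac L2\big(q'^2+\tfrac23|v'|^2\big)+\mathcal K+|\nabla_hv|^2+\tfrac L2(\dv_hv)^2+LM_v-2M_P,
\]
where
\[
\mathcal K=3|\mathbf a|^2+|\mathbf b|^2+\tfrac L2|\mathbf a-\mathbf b|^2+Lv'\cdot(\mathbf a+\mathbf b)+\tfrac L6|v'|^2 .
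\]
Minimization over $\mathbf a,\mathbf b$ gives
\[
\mathcal K\ge\frac L2\Big(\frac13-\frac{L(2+L)}{3+2L}\Big)|v'|^2=\frac{L(3-4L-3L^2)}{6(3+2L)}|v'|^2 .
\]
So $\mathcal K\ge0$ for $L\le L_*$, and $\mathcal K$ is positive definite in $(\mathbf a,\mathbf b,v')$ for $L<L_*$. We conclude by \eqref{contr} and the identity for $|\mathbf b|^2$.
\end{proof}

The proof is pointwise. The lemma therefore remains true if $\partial_1,\partial_2,\partial_3$ are replaced throughout by three smooth vector fields.

\subsection{The optimal profile}
Let $J(U)=\int_\R(\frac12g(U')+W(U))$ for paths $U:\R\to[0,\infty)^2$ from $0$ to $U_+$. This is the energy \eqref{oneD} of $D(U)$, so $\inf J=\sigma_1$ by Lemma \ref{sym}. Put
\[
\ell(U,U')=\sqrt{2W(U)g(U')}\le\tfrac12g(U')+W(U).
\]
A rectifiable path can be parametrized by $g(U')=2W(U)+\delta$ and extended by constants, and then $J\to\int\ell$ as $\delta\to0$. So the $\ell$-distance from $0$ to $U_+$ is $\sigma_1$. Let $\Phi(U)$ be the smaller of $\sigma_1$ and the $\ell$-distance from $0$ to $U$. Then $|\Phi(U)'|\le\ell(U,U')$ along paths.

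\begin{lemma}\label{cpt}
If $J(U_k)\to\sigma_1$, then after translations a subsequence converges locally uniformly to a minimizer $U$. Moreover $U_k'\to U'$ and $\sqrt{W(U_k)}\to\sqrt{W(U)}$ in $L^2(\R)$.
\end{lemma}
\begin{proof}
Translate so that $\Phi(U_k(0))=\sigma_1/2$. The total variation of $\Phi(U_k)$ tends to $\sigma_1$. Hence a weak $H^1_{loc}$ limit $U$ has $\Phi(U)\le\sigma_1/2$ for $z<0$ and $\Phi(U)\ge\sigma_1/2$ for $z>0$. Its energy is at most $\sigma_1$, so it tends to zeros of $W$ at $\mp\infty$, and these must be $0$ and $U_+$. Thus $U$ is a minimizer. Both parts of the energy then converge, which gives strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $U$ minimizes $J$, then $D(U)$ minimizes \eqref{oneD}, so
\begin{equation}\label{EL}
(\tfrac32+L)u''=W_u,\qquad 2p''=W_p .
\end{equation}
Since $W_u>0$ for $u\ge1$, the maximum principle gives $u<1$. In this range $W_{up}=18p(u-1)\le0$.

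Suppose two minimizers $U^1,U^2$ agree in one component at one point. Let $\overline U,\underline U$ be their componentwise maximum and minimum. As $W_{up}\le0$, we have $J(\overline U)+J(\underline U)\le J(U^1)+J(U^2)$, so both are minimizers. The difference $(a,b)=\overline U-\underline U\ge0$ solves
\[
(\tfrac32+L)a''=c_1a+c_3b,\qquad 2b''=c_3a+c_2b
\]
with bounded coefficients. Here $c_3\le0$, and $c_3<0$ near $+\infty$. By the strong maximum principle, the component that vanishes at a point vanishes identically. The other then vanishes near $+\infty$, hence identically. So $U^1=U^2$.

It follows that the minimizer $U_*=(u_*,p_*)$ is unique up to translation. Comparing it with its own translates shows that both components are injective, hence strictly increasing.

By Lemma \ref{sym}, any competitor $Q$ in \eqref{oneD} has energy at least
\[
J(U)+\int_\R\big(\tfrac L6|v'|^2+\tfrac L6w'^2+p^2|Z'|^2\big).
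\]
For a minimizer, therefore, $U$ is a translate of $U_*$, $v=0$, $w=0$, and $Z$ is constant. This says that $Q$ is a rotation of $D(U)$ about $\mathbf e_3$.

For $p>0$, the tensor $D(U)$ is uniaxial only on the line $p=\frac32u$, where $W_u=\frac12W_p$. If $U_*$ stayed on this line, \eqref{EL} would give $Lu_*''\equiv0$, which is impossible. By analyticity it meets the line only at isolated points. The best path along the line has energy $\frac19\sqrt{1+L/6}$, so this number exceeds $\sigma_1$. Finally,
\[
\sigma_1\ge\sqrt L\int_0^{1/3}\big(2\min_pW(u,p)\big)^{1/2}du=:c_0\sqrt L .\qedhere
\]
\end{proof}

Both wells are hyperbolic equilibria of \eqref{EL}, so $U_*$ and its derivatives converge exponentially at $\pm\infty$. Also $\Phi(U_*)'=e_*$, since $\Phi(U_*)'\le e_*$ and both have integral $\sigma_1$.

\section{Asymptotics of the leading order}

At this order the director has no compactness. The following lemma, proved in the Appendix, shows that it can be changed at negligible cost. Let $S$ be a unit square or $\Sigma$, and put
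\[
\zeta(Q)=\min\{1,\sqrt{3/2}\,|Q|\},\qquad I_\ve(B)=\int_S\big(\ve^2|\nabla B|^2+F(B)\big).
\]

\begin{lemma}\label{glue}
For each $\eta>0$ there are $M,C_\eta$ such that any $B_0,B_1\in H^1(S;\cQ)$ are the end values of a map $K\in H^1(S\times(0,M\ve);\cQ)$ with
\[
\int\Big(\ve|\nabla K|^2+\frac{F(K)}\ve\Big)\le\eta+C_\eta\Big(I_\ve(B_0)+I_\ve(B_1)+\int_S|\zeta(B_0)-\zeta(B_1)|^2\Big).
\]
\end{lemma}

Throughout this section $N_0\in\cN$ is fixed.

\subsection{Lower bound estimate}

\begin{proposition}\label{lower}
Assume {\rm(A)}. If $Q_\ve=B_\ve$ on $\Sigma$ and $\ve\cF_\ve(Q_\ve)\le C$, then along a subsequence $\zeta(Q_\ve)\to\chi_E$ in $L^1$ and $\liminf\ve\cF_\ve(Q_\ve)\ge\sigma\mathcal P(E)$.
\end{proposition}
\begin{proof}
By \eqref{bulk} and scalar compactness \cite{Mo} applied to $|Q_\ve|$, we may assume $\zeta(Q_\ve)\to\chi_E$ with $E$ of finite perimeter, and $\ve e_\ve(Q_\ve)\,dx\rightharpoonup\mu$.

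We first show $\mu\ge\sigma\cH^2\llcorner\partial^*E$ in $\Omega$, by the blow-up method \cite{FM,BF}. Let $\theta$ be the density of $\mu$ with respect to $\cH^2\llcorner\partial^*E$ at a typical point. After a rotation, a rescaling and a diagonal argument, we have $\ve_k\to0$ and maps $Q_k$ on $(-\frac12,\frac12)^3$ with
\[
\zeta(Q_k)\to\chi_{\{x_3>0\}},\qquad \ve_k\int e_{\ve_k}(Q_k)\to\theta .
\]
Fix a small $\delta>0$. By Fubini's theorem there is $t_k\in(\delta,2\delta)$ such that on the slices $x_3=\pm t_k$ we have $I_{\ve_k}(Q_k)\to0$, and $\zeta(Q_k)$ tends in $L^2$ to $1$ and $0$ respectively. Join these slices to $N_0$ and $0$ by Lemma \ref{glue} with $\eta=\delta$. The new map $\tilde Q_k$ equals $N_0\chi_{\{x_3>0\}}$ for $|x_3|>3\delta$, and its scaled energy $\ve_k\int e_{\ve_k}$ is at most $\theta+C\delta+o(1)$.

Within distance $\delta$ of the lateral boundary there are about $\delta/\ve_k$ disjoint square shells of width $\ve_k$. One of them carries scaled energy $o(1)$. Across it, interpolate linearly from $\tilde Q_k$ to $N_0\min\{1,(x_3/\ve_k)_+\}$, and use the latter map outside. In the shell the new density is at most $C(e_{\ve_k}(\tilde Q_k)+\ve_k^{-2})$, and it vanishes for $|x_3|>3\delta$. The added scaled energy is thus at most $C\delta+o(1)$. Periodic extension and rescaling produce a cell map, so $\sigma\le\theta+C\delta$. Hence $\sigma\le\theta$.

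To include the boundary term, let $b_\ve$ be $\chi_{\Sigma^+}$ smoothed at scale $\ve$. In an outer collar of width $\delta$, join $B_\ve$ to $b_\ve N_0$ by Lemma \ref{glue} with $\eta=\delta$, and continue constantly along the normals. This adds scaled energy at most $C\delta+o(1)$. The limit set in the enlarged domain has perimeter at least $\mathcal P(E)$. Apply the interior estimate there and let $\delta\to0$.
\end{proof}

\subsection{Upper bound estimate}

By mollification, smooth cell maps suffice in \eqref{cell}. Their value for $x_3\gg0$ can be prescribed, because a rotation within $\cN$ over a height $H$ costs $O(1/H)$.

Fix $\eta,\delta>0$. Polyhedral sets are dense for strict $BV$ convergence, under which traces are continuous \cite{AFP}. So there is a polyhedral set $E$, transversal to $\Sigma$, with
\[
\mathrm{Per}(E;\Omega)\le\cH^2(\Gamma)+\delta,\qquad\int_\Sigma|\chi_E-\chi_{\Sigma^+}|\le\delta .
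\]
Along each face place a smooth cell map of energy at most $\sigma+\delta$, rotated, scaled by $\ve$, and equal to $N_0$ on the side of $E$. Away from the faces use $N_0\chi_E$. Outside an $O(\ve)$-neighbourhood of the edges this defines a bounded map with Lipschitz constant $O(1/\ve)$. Extend it with the same bounds. Its scaled energy in $\Omega$ is at most $(\sigma+\delta)(\cH^2(\Gamma)+\delta)+o(1)$.

On the inner parallel surface at distance $M\ve$ from $\Sigma$, this map has $I_\ve=O(\ve)$ and $\zeta\to\chi_E$. Joining it to $B_\ve$ by Lemma \ref{glue} costs at most $C\eta+CC_\eta\delta+o(1)$. Let $\ve$, $\delta$, $\eta$ tend to zero in this order. With Proposition \ref{lower}, we obtain $\ve F_\ve^*\to\sigma\cH^2(\Gamma)$.

\subsection{The surface tension for $L\le L_*$}
Cutting off the tails of $D(U_*)$ gives $\sigma\le\sigma_1$ for all $L$. Using \eqref{bulk} on vertical lines gives $\sigma\ge\frac19$. For a cell map, $M_v$ and $M_P$ have integral zero. If $L\le L_*$, Lemmas \ref{sym} and \ref{dec} therefore yield
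\[
\int_{(0,T)^2\times\R}e_1(Q)\ge\int_{(0,T)^2}J\big(U(x_1,x_2,\cdot)\big)\ge T^2\sigma_1 .
\]
This proves Theorem \ref{T1}(i).

\subsection{The surface tension for large $L$}
We prove Theorem \ref{T1}(ii) with maps depending only on $x=x_1$ and $z=x_3$. In this subsection constants do not depend on $L$, and energies are per unit horizontal area.

\smallskip
\emph{Step 1: divergence-free fields.} Let $\theta(x,z)$ be smooth and periodic in $x$. Suppose that, for each $z$, the functions $\mu=\sin^2\theta$ and $j=\sin\theta\cos\theta$ have means
\begin{equation}\label{means}
\langle\mu\rangle=\tfrac13,\qquad\langle j\rangle=0 .
\end{equation}
Let $m_1,m_2,m_3$ be the periodic functions of mean zero with
\[
\partial_xm_3=-\partial_z\mu,\qquad\partial_xm_2=-\partial_zj,\qquad\partial_xm_1=-\partial_zm_3 .
\]
Then the $\cQ$-valued field
\[
Q[\theta]=\begin{pmatrix}m_1&m_2&m_3\\m_2&1-\mu-m_1&j\\m_3&j&\mu\end{pmatrix}-\frac13I
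\]
is divergence free. Comparing with the director parallel to $(b\sin\theta,\cos\theta,\sin\theta)$, we find for any $b\in\R$
\begin{equation}\label{distN}
\dist(Q[\theta],\cN)\le C\big(|m_1|+|m_2-bj|+|m_3-b\mu|+b^2\big).
\end{equation}

\emph{Step 2: layers.} Fix a smooth nondecreasing function $s$ with $s=0$ on $(-\infty,0]$ and $s(t)+s(1-t)=1$. For $h,a>0$ define
\[
\Theta_{h,a}(x)=\frac\pi2\Big[s\Big(\frac xh\Big)+s\Big(\frac xh-1\Big)-s\Big(\frac xh-2\Big)-s\Big(\frac{x-a}h-3\Big)\Big].
\]
This \emph{layer} is supported in $[0,a+4h]$. It passes through the values $0,\frac\pi2,\pi,\frac\pi2,0$ by four walls of width $h$, and equals $\frac\pi2$ on the plateau $[3h,3h+a]$. Each wall contributes $h/2$ to $\int\mu$. The contributions to $\int j$ have equal size and signs $+,-,-,+$. Thus a layer has $\int\mu=a+2h$ and $\int j=0$.

For $\lambda\ge\lambda_0$, a large absolute constant, set
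\[
h=\lambda^{2/3},\qquad a=\tfrac\lambda3-2h,\qquad H=\lambda^{3/2}.
\]
The $\lambda$-periodic extension $\theta_\lambda$ of $\Theta_{h,a}$ satisfies \eqref{means}. We pass from $\theta_\lambda$ to a translate of $\theta_{2\lambda}$ in two stages, each of height $H$ and period $2\lambda$.

\smallskip
\emph{Step 3: moving two layers together.} Let $X(z)=(\frac\lambda3-h)s(z/H)$ and
\[
\theta=\Theta_{h,a}(x-X(z))+\Theta_{h,a}(x-\lambda+X(z)),\qquad 0\le x\le2\lambda .
\]
The supports do not overlap, and they touch at $z=H$. Let $b=\pm X'$ on the first and second layer respectively. The functions $b\mu$ and $bj$ have mean zero, so
\[
m_3=b\mu,\qquad m_2=bj,\qquad m_1=X'^2(\mu-\tfrac13)-X''Y,
\]
where $Y$ is the primitive of $\pm\mu$ with mean zero. Here $|Y|\le2\lambda$ and $|\partial_zY|\le|X'|$. By \eqref{distN} and direct differentiation,
\[
F(Q[\theta])\le C\lambda^4/H^4,\qquad|\nabla Q[\theta]|\le C(|\partial_x\theta|+1/H).
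\]

\emph{Step 4: merging them.} Up to a translation, the two touching layers form the function
\[
\Theta_{h,2a+4h}(x)+k\Big(\frac{x-a-5h}h\Big),
\]
where $k$ is odd and $k(y)=\frac\pi2(s(y)-s(y-1))$ for $y\ge0$. Measure $z$ from the start of this stage, let $t=s(z/H)$ and $h_t=(1-t)h+t(2\lambda)^{2/3}$, and set
\begin{gather*}
\theta=\Theta_{h_t,a_t}(x)+(1-t)k\Big(\frac{x-a-5h}h\Big),\\
a_t=\frac{2\lambda}3-2h_t+h\int_\R\sin^2\big((1-t)k\big).
\end{gather*}
Since $\int\sin^2k=2$, we have $a_0=2a+4h$. At $t=1$ we obtain $\theta_{2\lambda}$. For large $\lambda_0$ the $k$-term is supported in the plateau, so \eqref{means} holds by the choice of $a_t$ and the oddness of $k$.

The $t$-derivatives of $h_t$ and $a_t$ are $O(h)$. So for $i=1,2,3$ the derivative $\partial_z^i\theta$ is $O(H^{-i})$, and for each $z$ it vanishes outside a set of length $Ch$ per period. It follows that $|m_2|+|m_3|\le Ch/H$ and $|m_1|\le C\lambda h/H^2$, and that a $z$-derivative improves these bounds by a factor $1/H$. Taking $b=0$ in \eqref{distN},
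\[
F(Q[\theta])\le Ch^2/H^2,\qquad|\nabla Q[\theta]|\le C(|\partial_x\theta|+1/H).
\]

In both stages $\langle|\partial_x\theta|^2\rangle\le C/(h\lambda)$ and $\dv Q[\theta]=0$. Their total energy is therefore at most
\begin{equation}\label{gen}
C\Big(\frac H{h\lambda}+\frac{h^2}H+\frac{\lambda^4}{H^3}\Big)\le C\lambda^{-1/6}.
\end{equation}

\emph{Step 5: conclusion.} Stack these stages for $\lambda=\lambda_0,2\lambda_0,\dots,2^{n-1}\lambda_0$. They fit smoothly, since all $z$-derivatives of $\theta$ vanish at their ends.

At the bottom, take $\mu,j$ from $\theta_{\lambda_0}$, and choose periodic $A(x),B(x)$ with $A''=\mu-\frac13$, $B'=j$. With $s=s(z)$ for $0\le z\le1$, put
\begin{gather*}
Q_{33}=sA'',\qquad Q_{13}=-s'A',\qquad Q_{11}=s''A-\tfrac s3,\\
Q_{23}=sB',\qquad Q_{12}=-s'B,\qquad Q_{22}=-Q_{11}-Q_{33}.
\end{gather*}
This field is divergence free, joins $0$ to $Q[\theta_{\lambda_0}]$, and has energy at most $C$.

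At the top, where $\lambda=2^n\lambda_0$, use the $\cN$-valued field with director $(0,\cos\theta,\sin\theta)$ and $\theta=(1-s(z/\lambda))\theta_\lambda(x)$, suitably translated. It ends at a constant and has energy at most $C(1+L)\lambda^{-2/3}$.

We have built a cell map, and \eqref{gen} gives
\[
\sigma(L)\le C+C\sum_{i\ge0}2^{-i/6}+C(1+L)2^{-2n/3}.
\]
Letting $n\to\infty$ completes the proof of Theorem \ref{T1}.\qed

\section{Asymptotics for the next order}

We now assume the hypotheses of Theorem \ref{T3}, which imply (A). We write $\omega$ for a quantity bounded by $Ce^{-|d|/(C\ve)}$. The theorem follows from Propositions \ref{low2} and \ref{up2}.

\subsection{Refined lower bound estimate}

\begin{proposition}\label{low2}
Suppose $Q_\ve=B_\ve$ on $\Sigma$ and $\cF_\ve(Q_\ve)\le\sigma_1\cH^2(\Gamma)/\ve+C$. Then along a subsequence $Q_\ve\to N\chi_+$ in $L^2$ with $N\in\mathcal A$, and
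\[
\liminf_{\ve\to0}\Big(\cF_\ve(Q_\ve)-\frac{\sigma_1}\ve\cH^2(\Gamma)\Big)\ge\mathcal D(N).
\]
\end{proposition}

\begin{proof}
Write $Q=Q_\ve$. It is bounded in $L^4$. By Proposition \ref{lower}, Theorem \ref{T1}(i) and (B1), we have $\zeta(Q)\to\chi_+$.

\smallskip
\emph{Step 1: a moving frame.} By strict stability, the solution of
\[
-\Delta_\Gamma\varphi-|\nabla\nu|^2\varphi=1\ \text{ on }\Gamma,\qquad\varphi=1\ \text{ on }\Sigma^0
\]
is positive. Extend it smoothly, constant along normal lines, and set $\tau=d/\varphi$ and $\xi=\nabla\tau/|\nabla\tau|$ near $\overline\Gamma$. Linearizing the mean curvature and using transversality, we get in $\Omega$
\[
\xi=\nu+O(|\tau|),\qquad\dv\xi=\tau+O(\tau^2).
\]
For $r\le r_0$ let $T_r=\{x\in\Omega:|\tau|<2r\}$ and $\rho=(1-c_1\tau^2)\chi(\tau/r)$. Here $\chi\in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$. For small $c_1,r_0>0$,
\begin{equation}\label{sign}
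\tau\dv(\rho\xi)\ge0\quad\text{where }|\tau|\le r .
\end{equation}

The tangent bundle of $\overline\Gamma$ is trivial. Transporting a frame along $\xi$, we obtain a smooth orthonormal frame $X_1,X_2,X_3=\xi$ with $X_2\cdot\nabla_\xi X_1=0$. Let $\hat Q_{ij}=X_i\cdot QX_j$. From now on, the quantities of Section 2 are computed from $\hat Q$, with $X_i$ in place of $\partial_i$. In particular $\cG\le C(|\nabla Q|+|Q|)$. Define a smooth $\R^5$-valued field $\mathsf A$ by
\[
\mathsf A\cdot V=\sum_{i,j\le2}P_{ij}\,X_i\cdot\nabla_{X_j}\xi .
\]

\emph{Step 2: the basic inequality.} In this frame $\nabla_{X_i}Q$ has components $X_i\hat Q+[O_i,\hat Q]$, with smooth skew matrices $O_i$ and $(O_3)_{12}=0$. So each term of $X_3\hat Q:[O_3,\hat Q]$ contains $v$ or $X_3v$. The first two components of $\dv Q$ are $O(\cG+|Q|)$. The third is
\[
\dv(Q\xi)-Q:\nabla\xi=X_3q+X_1v_1+X_2v_2+\tfrac32q\dv\xi-\mathsf A\cdot V+(\text{linear in }v).
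\]
Since $q=w-u$, we obtain, with smooth coefficients $c_{ijk}$,
\begin{equation}\label{frame}
\begin{split}
F_e(\nabla Q)={}&F_e(X\hat Q)+L(\mathsf A\cdot V)X_3u+\tfrac{3L}4(\dv\xi)X_3(q^2)\\
&+\sum c_{ijk}v_kX_3\hat Q_{ij}+O(|Q|\cG+|Q|^2).
\end{split}
\end{equation}
Apply Lemma \ref{dec} to $F_e(X\hat Q)$, multiply by $\rho$ and integrate. We claim that $M_v$, $M_P$ and the last three terms of \eqref{frame} contribute $O(\mathcal E_r)$, where
\[
\mathcal E_r=r+\int_{T_r}(1+|Q|)(1+|Q|+\cG)+\frac1r\int_{T_r}|v|(|Q|+\cG).
\]
For the third and fourth terms of \eqref{frame}, integrate by parts along $\xi$ and use $|\nabla\rho||\dv\xi|\le C$. The boundary integrals are $O(r)$. For the minors we may assume by density that $Q$ is smooth, and use
\[
M_{ij}(f,h)=X_j(hX_if)-X_i(hX_jf)+h[X_i,X_j]f .
\]
We have $X_1\rho=X_2\rho=0$ and $[X_1,X_2]\perp\xi$. So after integration by parts, each interior term is either $O(\mathcal E_r)$ or of the form $\int\rho\,c\,v_kX_3q$ already treated.

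The boundary integrand is $\rho h\,Yf$, where $Y=(X_j\cdot\nu_\Sigma)X_i-(X_i\cdot\nu_\Sigma)X_j$ is tangent to $\Sigma$. By (B2), $|Yf|\le C+\omega|Yd|/\ve$. For $M_v$ we have $h=v_k=O(|d|)$ on $\Sigma$. For $M_P$ we have $Y\perp\xi$, so $Yd=O(|d|)$. In both cases the integrand is bounded and its integral is $O(r)$. This proves the claim.

It remains to treat $(\mathsf A\cdot V)X_3u$. Fix $\eta>0$. By Theorem \ref{T2} there is a Lipschitz $f:[0,\infty)\to[0,\frac13]$ with $f(0)=0$, $f(\frac12)=\frac13$ and $|f(p_*)-u_*|\le\eta$. Put
\[
\lambda(U)=up-\int_0^pf,\qquad\Lambda=\lambda(U)Z,\qquad\vartheta(U,U')=|u-f(p)||p'| .
\]
Then $\Lambda$ is a locally Lipschitz function of $\hat Q$, and $|\lambda|\le C(1+|Q|)p$. Also $\vartheta\le C_f\ell$, because $u-f(p)$ vanishes at both wells. We have the identity
\[
VX_3u=X_3\Lambda-\lambda X_3Z-(u-f(p))ZX_3p .
\]
Altogether, with $\ell$ and $\vartheta$ evaluated at $(U,X_3U)$,
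\begin{equation}\label{master}
\begin{split}
\cF_\ve(Q)\ge{}&\frac1\ve\int\rho\ell+\int(1-\rho)e_\ve+c\int\rho\cG^2\\
&+L\int\rho\,\mathsf A\cdot X_3\Lambda-C\int\rho\vartheta-C\mathcal E_r .
\end{split}
\end{equation}
The constants $c,C>0$ do not depend on $\ve,r,f$.

\smallskip
\emph{Step 3: the leading term.} We show that, for fixed $r$,
\begin{equation}\label{calib}
\frac1\ve\int\rho\ell\ge\frac{\sigma_1}\ve\cH^2(\Gamma)-o(1)\Big(1+\int(1-\rho)e_\ve\Big).
\end{equation}
This is a diffuse counterpart of the $L^1$-local minimality of strictly stable surfaces \cite{MR}. Let $\psi=\Phi(U)\in[0,\sigma_1]$. Then $\ell\ge X_3\psi$, and
\begin{equation}\label{parts}
\int\rho X_3\psi=\sigma_1\cH^2(\Gamma)+\int(\sigma_1\chi_+-\psi)\dv(\rho\xi)+\int_\Sigma(\psi-\sigma_1\chi_+)\rho\,\xi\cdot\nu_\Sigma .
\end{equation}

On $\Sigma$, (B2) gives $U=U_*(d/\ve)+O(|d|)$, and both $U$ and $U_*(d/\ve)$ lie within $\omega$ of the same well. Since $|\nabla\Phi|\le C\sqrt W$, we get $\psi=\Phi(U_*(d/\ve))+O(|d|\omega)$. Moreover
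\[
\int_\R\big(\Phi(U_*)-\sigma_1\chi_{\{z>0\}}\big)dz=-\int_\R ze_*\,dz=0 .
\]
By the coarea formula on $\Sigma$, the last integral in \eqref{parts} is $o(\ve)$.

The integrand in the middle term is nonnegative for $|\tau|\le r$, by \eqref{sign}. The rest of $\Omega$ is a finite union of Lipschitz domains $\Omega'$, on which $1-\rho\ge c_1r^2$. On each of them let $k\in[0,1]$ be a Lipschitz function of $|Q|$ that equals $0$ near the limiting well and $1$ near the other well. Then
\[
|\{k\ne0\}|\to0,\qquad|\nabla k|\le C\sqrt F\,|\nabla Q|\le C\ve e_\ve,\qquad|\sigma_1\chi_+-\psi|\le C(k+F).
\]
The Sobolev-Poincar\'e inequality gives $\int_{\Omega'}k\le C|\{k\ne0\}|^{1/3}\int_{\Omega'}|\nabla k|$. Hence $\int_{\Omega'}|\sigma_1\chi_+-\psi|\le o(\ve)\int_{\Omega'}e_\ve$, and \eqref{calib} follows.

\smallskip
\emph{Step 4: compactness and anchoring.} Fix $f$ and take $r=r_0$. The $\Lambda$-term in \eqref{master} is bounded, by integration by parts. Further,
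\begin{gather*}
\int\rho\vartheta\le C\int\sqrt F(|\nabla Q|+|Q|)\le C,\qquad\mathcal E_{r_0}\le C\big(1+\|\cG\|_{L^2(T_{r_0})}\big),\\
\int_{T_{r_0}}\cG^2\le\int\rho\cG^2+C\int(1-\rho)e_\ve+C .
\end{gather*}
So \eqref{master} and \eqref{calib} imply
\begin{equation}\label{apriori}
\int_{T_{r_0}}\cG^2+\int_\Omega d^2e_\ve\le C .
\end{equation}
Along a subsequence, $Q\to N\chi_+$ strongly in $L^2(\Omega)$ and weakly in $H^1$ away from $\Gamma$. Here $N\in\cN$ a.e.\ and $N=G$ on $\Sigma^+$.

Let $V_0,v_0,w_0$ be the limits of $V,v,w$, and let $\cG_0$ be a weak $L^2$ limit of $\cG$. The inequality $|V\wedge X_3V|\le|V|\cG$ passes to the limit away from $\Gamma$. Since $|V_0|=\frac12$ in $\Omega^+$, it gives $|X_3V_0|\le\cG_0$ there. On $\cN$ the matrix $\hat Q$ is an affine function of $V$, and $X_1\hat Q,X_2\hat Q$ are bounded by $\cG$. Hence $N\in H^1(\Omega^+)$.

By \eqref{apriori}, $v$ and $w$ are bounded in $H^1(T_{r_0})$, across $\Gamma$. Their limits vanish in $\Omega^-$, so they have zero trace on $\Gamma$. In $\Omega^+$ we have $w_0=(n\cdot\xi)^2$, where $n$ is the director of $N$. Thus $n\cdot\nu=0$ on $\Gamma$, that is, $N\in\mathcal A$. By Hardy's inequality,
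\begin{equation}\label{Er}
\limsup_{\ve\to0}\mathcal E_r\le C\sqrt r+C\|v_0/\tau\|_{L^2(T_r)}\to0\quad\text{as }r\to0 .
\end{equation}

\emph{Step 5: the curvature term.} For some $t\in(0,1/C_f)$, every path from $0$ to $U_+$ satisfies
\[
\int(\ell-t\vartheta)\ge\sigma_1-t\eta .
\]
Otherwise, letting $t\to0$, we find paths with $\int\ell\to\sigma_1$ and $\int\vartheta>\eta$. Reparametrize them so that $J\to\sigma_1$. Lemma \ref{cpt}, uniqueness and dominated convergence give $\int\vartheta\to\int\vartheta(U_*,U_*')\le\eta/2$, a contradiction.

Let $\Phi_t$ be the distance from $0$ for the length element $\ell-t\vartheta\ge0$, truncated at $\sigma_1-t\eta$. Then $\Phi_t(U)\to(\sigma_1-t\eta)\chi_+$ in $L^1$, both in $T_r$ and on $\Sigma\cap\overline{T_r}$. Integrating by parts as in \eqref{parts},
\[
\int\rho(\ell-t\vartheta)\ge\int\rho X_3\Phi_t(U)\to(\sigma_1-t\eta)\cH^2(\Gamma).
\]
On the other hand, \eqref{master} gives $\int\rho\ell\le\sigma_1\cH^2(\Gamma)+o(1)$. Therefore
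\begin{equation}\label{theta}
\limsup_{\ve\to0}\int\rho\vartheta\le\eta\cH^2(\Gamma).
\end{equation}

Next, $\Lambda\to2\lambda(U_+)V_0\chi_+$ in $L^1$. Integrate by parts, pass to the limit, and integrate back in $\Omega^+$. This gives
\[
\int\rho\,\mathsf A\cdot X_3\Lambda=2\lambda(U_+)\int_\Gamma\mathsf A\cdot V_0+O(\sqrt r)+o(1),
\]
with the trace taken from $\Omega^+$. Since $\Gamma$ is minimal, $\mathsf A\cdot V_0=N:\nabla\nu$ on $\Gamma$. Also $|\lambda(U_+)-\int p_*u_*'|\le\eta/2$.

Insert these facts and \eqref{calib}, \eqref{Er}, \eqref{theta} in \eqref{master}. By lower semicontinuity, $\liminf\int(1-\rho)e_\ve\ge\int_{\Omega^+}(1-\rho)F_e(\nabla N)$. Letting $\ve\to0$, then $r\to0$, then $\eta\to0$ finishes the proof.
\end{proof}

\subsection{Refined upper bound estimate}

\begin{proposition}\label{up2}
For each $N\in\mathcal A$ there are maps $Q_\ve$ with boundary value $B_\ve$ such that $\cF_\ve(Q_\ve)=\sigma_1\cH^2(\Gamma)/\ve+\mathcal D(N)+o(1)$.
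\end{proposition}
\begin{proof}
Extend $N$ across $\Gamma$ by a bi-Lipschitz reflection that preserves $\Sigma$. Conjugate the reflected map by a Lipschitz field of rotations, equal to the identity on $\Gamma$, so that its trace on $\Sigma^-$ near $\Sigma^0$ is $G$. With a cutoff we obtain a bounded $N\in H^1(\Omega;\cQ)$ with trace $G$, which is $\cN$-valued in $\Omega^+$ and near $\Gamma$. Set
\[
Q_\ve=\alpha(d/\ve)N+\beta(d/\ve)E_\nu .
\]
Outside a fixed neighbourhood of $\Gamma$, the energy tends to that of $N\chi_+$.

Inside it, let $Y=(N+\frac13I)\nu$ and $\theta=|Y|=|n\cdot\nu|$. By Hardy's inequality $\theta/d\in L^2$. Dominated convergence then gives
\begin{equation}\label{hardy}
\int\omega\Big(\frac{\theta^2}{\ve^2}+\frac\theta\ve(1+|\nabla N|)\Big)\to0 .
\end{equation}
We sort the terms of $e_\ve(Q_\ve)$ by powers of $\ve$.

The coefficient of $\ve^{-2}$ is $e_*(d/\ve)+O(\omega\theta^2)$. Indeed, it is a polynomial in $\theta^2$, and for $\theta=0$ the tensor $\alpha N+\beta E_\nu$ is a rotation of $D(U_*)$. The area of $\{d=t\}\cap\Omega$ is smooth in $t$, and $\int ze_*=0$. So this term contributes $\sigma_1\cH^2(\Gamma)/\ve+o(1)$.

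The term of order one is $F_e(\alpha\nabla N+\beta\nabla E_\nu)$. It converges in $L^1$ to $F_e(\nabla N)\chi_+$.

The coefficient of $\ve^{-1}$ is
\[
(\alpha'N+\beta'E_\nu):\alpha\,\partial_\nu N+L(\alpha'N+\beta'E_\nu)\nu\cdot(\alpha\dv N+\beta\dv E_\nu).
\]
Its first part is $O(\omega\theta|\nabla N|)$, because $N:\partial_\nu N=0$ and $E_\nu:\partial_\nu N=\partial_\nu\theta^2$. For the second part, use $\Delta d=O(|d|)$ and
\begin{gather*}
(\alpha'N+\beta'E_\nu)\nu=-u_*'\nu+\alpha'Y,\qquad\nu\cdot\dv E_\nu=\Delta d,\\
\nu\cdot\dv N=\dv Y-\tfrac13\Delta d-N:\nabla\nu .
\end{gather*}
Up to $o(1)$, the contribution of this order is therefore
\[
\frac L\ve\int(\alpha u_*')(d/\ve)\,\big(N:\nabla\nu-\dv Y\big).
\]
Integrate the last term by parts. Since $Y\cdot\nu=\theta^2$ and $\theta=O(|d|)$ on $\Sigma$, it tends to zero by \eqref{hardy}. The remaining term tends to $\gamma\int_\Gamma N:\nabla\nu$.
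\end{proof}

\section{Appendix}

We prove Lemma \ref{glue}. The averaging over directions is in the spirit of \cite{HKL}. Fix $N_0\in\cN$. For $m\in\mathbb S^2$ and $\delta\in(0,1)$ let
\[
\mathcal Z=\{0\}\cup\{n\otimes n-\tfrac13I:\ |n|=1,\ n\cdot m\ge\delta\}.
\]
Define a homotopy $H_t:\mathcal Z\to\{0\}\cup\cN$, $0\le t\le1$, which fixes $0$, moves $n$ to $m$ along the shortest arc, and then moves $m$ to the director of $N_0$. It is $C$-Lipschitz for the metric $|t-t'|+\delta^{-1}|Q-Q'|$. Extend it to a bounded $\cQ$-valued map on $[0,1]\times\cQ$ with the same property, and set
\[
K_t(Q)=H_t(Q)+(1-t)\big(Q-H_0(Q)\big)+t\big(\zeta(Q)N_0-H_1(Q)\big).
\]
Then $K_0(Q)=Q$, $K_1(Q)=\zeta(Q)N_0$, and $K_t=H_t$ on $\mathcal Z$. Moreover
\[
|K_t(Q)|+|\partial_tK_t(Q)|\le C(1+|Q|),\qquad\mathrm{Lip}\,K_t\le C/\delta .
\]
If a nearest point to $Q$ in $\{0\}\cup\cN$ belongs to $\mathcal Z$, then $F(K_t(Q))\le C_\delta F(Q)$. In any case $F(K_t(Q))\le C(1+F(Q))$.

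For fixed $n$, the proportion of directions $m$ with $|n\cdot m|<\delta$ is $\delta$. Given $B\in H^1(S;\cQ)$, we can thus choose $m$ so that the first bound applies to $B(y)$ outside a set of area $\delta|S|$. The map $K(y,s)=K_{s/(h\ve)}(B(y))$ on $S\times(0,h\ve)$ joins $B$ to $\zeta(B)N_0$, and
\[
\int\Big(\ve|\nabla K|^2+\frac{F(K)}\ve\Big)\le C\Big(\frac1h+h\delta\Big)+C_{h,\delta}I_\ve(B).
\]
Take $h=\delta^{-1/2}$, with $\delta$ so small that the first term is at most $\eta/2$. Do this for both $B_0$ and $B_1$.

Finally, join $\zeta(B_0)N_0$ to $\zeta(B_1)N_0$ linearly over a thickness $\ve$. Since $F(\zeta(B)N_0)\le CF(B)$, this costs at most
\[
C\Big(I_\ve(B_0)+I_\ve(B_1)+\int_S|\zeta(B_0)-\zeta(B_1)|^2\Big).
\]
The lemma follows with $M=2h+1$.\qed

\end{document}
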